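\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\p{\partial}
\newcommand\e{\epsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Lagrangian mean curvature flow: a short proof]
{Lagrangian mean curvature flow for entire Lipschitz graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the longtime existence theorem of Chau, Chen and Yuan for the Lagrangian mean curvature flow with $C^{1,1}$ initial potential satisfying $-(1+\eta)I_n\leq D^2u_0\leq(1+\eta)I_n$. The Hessian bound and the decay of the higher derivatives both come from one subsolution, the trace of a high power of the induced metric. The proof gives the explicit value $\eta=1/(256n^3)$.
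\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{PMA}
\left\{
\begin{array}{l}
\dfrac{\p u}{\p t}=\displaystyle\sum_{i=1}^n\arctan\lambda_i,\\[3mm]
u(x,0)=u_0(x),
\end{array}
\right.
\end{equation}
on $\R^n$, in which $\lambda_1,\dots,\lambda_n$ denote the eigenvalues of $D^2u$. It describes the mean curvature flow of the Lagrangian graphs $(x,Du(x,t))$ in $\C^n$. We write $\|\cdot\|$ for the operator norm of a matrix and $|\cdot|$ for the Euclidean norm of a tensor. Our purpose is to give a simple proof of the following theorem, which is \cite[Theorem 1.1]{CCY} with an explicit $\eta$ and a sharper bound in (i).

\begin{thm}\label{entire}
Let $\eta=1/(256n^3)$, and let $u_0$ be a $C^{1,1}$ function on $\R^n$ with
\begin{equation}\label{hesscond}
-(1+\eta)I_n\leq D^2u_0\leq(1+\eta)I_n\quad\text{almost everywhere.}
\end{equation}
Then \eqref{PMA} has exactly one solution $u\in C^0(\R^n\times[0,\infty))\cap C^\infty(\R^n\times(0,\infty))$. It satisfies
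\begin{enumerate}
\item[(i)] $\|D^2u\|\leq\sqrt{1+1/(16n^2)}<\sqrt3$ for $t>0$;
\item[(ii)] $|D^lu|^2\leq C_l/t^{l-2}$ for $l\geq3$ and $t>0$;
\item[(iii)] $|Du(x,t)-Du(x,s)|\leq C|t-s|^{1/2}$ for $x\in\R^n$ and $s,t\geq0$.
\end{enumerate}
The constants $C_l$ and $C$ do not depend on $u_0$.
\end{thm}

\begin{rem}
As in \cite{CCY}, the dimension is fixed and constants may depend on it. Solutions of the form $\sum_iw(x_i,t)$ show that $C_l$ must do so.
\end{rem}

Chau, Chen and He \cite{CCH} treated the case $\eta<0$. The proof for $\eta>0$ in \cite{CCY} rests on the interior estimate of Nguyen and Yuan \cite{NY}, and hence on Krylov--Safonov theory and on Yuan's Bernstein theorem \cite{Y}, which uses geometric measure theory. That estimate is combined with \cite{CCH}, a rotation of $\C^n$, and the uniqueness theorem of Chen and Pang \cite{CP} to show that $\|D^2u\|\leq1$ is preserved for nonsmooth data. A further compactness argument then produces an unspecified $\eta$. The later existence theorems of Tsai, Tsui and Wang \cite{TTW} and of Lee and Wang \cite{LW} require $1+\lambda_i\lambda_j\geq0$ for $i\neq j$, which \eqref{hesscond} does not imply.

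We use none of these results. Let $g=I_n+(D^2u)^2$ be the induced metric. We show by a direct computation that, for a large integer $p$,
\[
W=\tr (g^p)=\sum_{i=1}^n(1+\lambda_i^2)^p
\quad\text{satisfies}\quad
\sum_{i,j}g^{ij}W_{ij}-W_t\geq|D^3u|^2
\]
as long as $\|D^2u\|\leq K$, where $K$ is slightly larger than $1$. Since $p$ is large, a sublevel set of $W$ fits between $\{\|D^2u\|\leq1+2\eta\}$ and $\{\|D^2u\|\leq K\}$. The scalar maximum principle therefore gives (i). The same inequality, inserted in Huisken's monotonicity formula, gives (ii) by a blow-up, so the constants $C_l$ are not explicit. We run both arguments on periodic solutions, for which maxima are attained. Apart from the maximum principle, the only parabolic theory we quote is local existence on a torus and the linear Schauder estimate.

The new ingredient is the choice of $W$ and the inequality for it. Its model is the formula for the Laplacian of $\ln\det g$ on special Lagrangian graphs in Yuan \cite{Y} and Tsui--Wang \cite{TW}, where the symmetry of the third derivatives is used in the same way. The sublevel sets of $\ln\det g$, however, are too large to give (i). Related formulas for the largest eigenvalues appear in \cite[\S4]{CCY}. The use of a strict subsolution in the monotonicity formula to obtain a flat rescaled limit is due to M.-T. Wang \cite{W}; see also \cite{LW}. The blow-up is the one in White's local regularity theorem \cite{Wh}. Both arguments are short for Lipschitz graphs, and we give them in full.

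In \S2 we collect the standard facts and prove the estimates for periodic solutions. Theorem \ref{entire} is deduced in \S3.

\section{Preliminaries}

Subscripts on $u$ and $W$ denote partial derivatives. A function is called \emph{periodic} if it is invariant under the translations of $x$ by $R\,\mathbb Z^n$ for some $R>0$. No constant will depend on $R$.

The function $B\mapsto\sum_i\arctan\lambda_i(B)$ on symmetric matrices is a branch of $\arg\det(I_n+\sqrt{-1}B)$. It is therefore smooth, with gradient $(I_n+B^2)^{-1}$. Thus \eqref{PMA} is parabolic, and differentiating it gives
\begin{equation}\label{first}
Lu_k=0,\qquad\text{where}\quad L=\sum_{i,j}g^{ij}\p^2_{ij}-\p_t,\quad (g^{ij})=g^{-1}.
\end{equation}

\begin{prop}\label{standard}
{\rm(a)} For smooth periodic $u_0$, problem \eqref{PMA} has a smooth periodic solution on $\R^n\times[0,T)$ for some $T>0$.

{\rm(b)} If a smooth solution on $\R^n\times[-1,0]$ satisfies $\|D^2u\|\leq2$ and $|D^3u|\leq M$, then $|D^lu(\cdot,0)|\leq C(l,M)$ for all $l\geq3$.
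\end{prop}

\begin{proof}
Part (a) is the usual local existence theorem for a smooth scalar parabolic equation on a closed manifold \cite[\S2.5]{G}.

Part (b) follows from the interior Schauder estimate \cite[Chapter 8]{Kr}. On cylinders $Q_r=B_r(x_0)\times[-r^2,0]$, and for fixed $\alpha\in(0,1)$, it reads
\[
\|w\|_{C^{2+\alpha,1+\alpha/2}(Q_{r/2})}\leq C\big(\|Lw\|_{C^{\alpha,\alpha/2}(Q_r)}+\|w\|_{C^0(Q_r)}\big),
\]
where $C$ depends on $r$, $\alpha$, the ellipticity constants, and the $C^{\alpha,\alpha/2}$ norm of the coefficients. By \eqref{first} we have $|\p_tDu|\leq CM$. The interpolation inequality $\sup|Dw|^2\leq C\sup|w|\sup|D^2w|$, applied to $w=Du(\cdot,t)-Du(\cdot,s)$, gives
\[
|D^2u(x,t)-D^2u(x,s)|\leq CM|t-s|^{1/2}.
\]
So $D^2u$ and $g^{ij}$ are bounded in $C^{\alpha,\alpha/2}$, and the Schauder estimate for $w=u_k-u_k(x_0,0)$ bounds $D^3u$ in $C^{\alpha,\alpha/2}(Q_{1/2})$. For $m\geq2$, differentiating \eqref{first} expresses $LD^mu$ as a smooth function of $D^2u,\dots,D^{m+1}u$. By induction, $D^{m+2}u$ is bounded in $C^{\alpha,\alpha/2}(Q_{2^{-m}})$.
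\end{proof}

\begin{lem}\label{approx}
Let $u_0$ be as in Theorem \ref{entire}, with $u_0(0)=0$ and $Du_0(0)=0$. Then $u_0$ is the limit in $C^1_{loc}$ of smooth periodic functions $u_0^k$ with $\|D^2u_0^k\|\leq1+2\eta$.
\end{lem}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\chi^k(x)=\chi(k^{-1}\ln|x|)$. Then $\chi^k$ has compact support, equals $1$ for $|x|\leq e^k$, and satisfies $|x||D\chi^k|+|x|^2|D^2\chi^k|\leq C/k$. Since $|u_0|\leq|x|^2$ and $|Du_0|\leq2|x|$, we get
\[
\|D^2(\chi^ku_0)\|\leq1+\eta+C/k\leq1+2\eta
\]
almost everywhere, for large $k$. Mollify $\chi^ku_0$ at scale $1/k$, which keeps this bound. Then extend the result periodically from an open cube containing its support.
\end{proof}

Let $X=(x,Du)$, let $X^\perp$ be its component normal to the graph, and let $H$ be the mean curvature vector. For $t<0$ put
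\[
\rho=(4\pi|t|)^{-n/2}e^{-|X|^2/(4|t|)},\qquad d\nu_t=\rho\,\sqrt{\det g}\;dx.
\]
We need the monotonicity formula in the following form, and recall its derivation.

\begin{thm}[Huisken \cite{H}, Ecker--Huisken \cite{EH}]\label{monotone}
Let $u$ be a smooth solution on $\R^n\times(-\infty,0]$ such that $D^lu$ is bounded for each $l\geq2$. If $f$ is smooth and $f$, $Df$, $D^2f$, $\p_tf$ are bounded, then for $t<0$
\begin{equation}\label{mono}
\frac{d}{dt}\int f\,d\nu_t=-\int\Big(Lf+f\,\Big|H-\frac{X^\perp}{2t}\Big|^2\Big)d\nu_t.
\end{equation}
\end{thm}

\begin{proof}
Write $L=\Delta_g-\mathcal D_t$, where $\mathcal D_t=\p_t-\sum g^{ij}\Gamma_{ij}^k\p_k$ and $\Gamma^k_{ij}$ are the Christoffel symbols of $g$. By \eqref{first}, $LX=0$, that is, $\mathcal D_tX=H$. Along the flow of $\mathcal D_t$ the volume element therefore has logarithmic derivative $-|H|^2$. From $\mathcal D_t|X|^2=2X\cdot H$ and $\Delta_g|X|^2=2n+2X\cdot H$ we find
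\[
(\mathcal D_t+\Delta_g-|H|^2)\rho=\Big(\frac{X\cdot H}{t}-\frac{|X^\perp|^2}{4t^2}-|H|^2\Big)\rho
=-\Big|H-\frac{X^\perp}{2t}\Big|^2\rho.
\]
Now differentiate under the integral sign and move $\Delta_g$ from $\rho$ to $f$. The Gaussian decay of $\rho$ justifies both steps.
\end{proof}

We come to the main point. Let $p=64n^3$, so that $\eta=1/(4p)$, and define $K>1$ by
\begin{equation}\label{defK}
\Big(\frac{1+K^2}{2}\Big)^p=2n.
\end{equation}
Bernoulli's inequality gives $p(K^2-1)/2\leq2n$. Since $K\leq(1+K^2)/2$, we also have $K^p\leq2n$. Hence
\begin{equation}\label{smallK}
K^2-1\leq\frac1{16n^2},\qquad(K^2-1)K^{2p}\leq\frac14.
\end{equation}

\begin{lem}\label{key}
Let $u$ be a smooth solution and let $W=\tr(g^p)$. At every point where $\|D^2u\|\leq K$,
\[
LW\geq|D^3u|^2.
\]
\end{lem}

\begin{proof}
For a polynomial $q$ write $q[a,b]=(q(a)-q(b))/(a-b)$, with $q[a,a]=q'(a)$. Put
\[
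\psi(s)=s(1+s^2)^{p-1},\quad\phi(s)=s(1+s^2)^p,\quad E(a,b)=(1+ab)\,\phi[a,b].
\]
Choose orthonormal coordinates on $\R^n$ in which $D^2u$ is diagonal at the given point. Set $g_i=1+\lambda_i^2$ and $h_{ijk}=u_{ijk}/\sqrt{g_ig_jg_k}$.

\medskip
{\bf Step 1 (an identity):} We show that
\begin{equation}\label{identity}
LW=2p\sum_{i,j,k}E(\lambda_i,\lambda_j)\,h_{ijk}^2.
\end{equation}
At the point, $\p_kg^{ij}=-(\lambda_i+\lambda_j)u_{ijk}/(g_ig_j)$. Differentiating \eqref{first} thus gives
\[
Lu_{kk}=g_k\sum_{i,j}(\lambda_i+\lambda_j)h_{ijk}^2.
\]
For any first order derivative $\p$ we have $\p W=2p\tr\big(\psi(D^2u)\,\p D^2u\big)$. At the point, the $(i,j)$ entry of $\p_k\big(\psi(D^2u)\big)$ is $\psi[\lambda_i,\lambda_j]u_{ijk}$, as one sees by applying the product rule to each monomial of $\psi$. Therefore
\begin{align*}
\frac{LW}{2p}&=\sum_k\psi(\lambda_k)Lu_{kk}+\sum_{i,j,k}\psi[\lambda_i,\lambda_j]\frac{u_{ijk}^2}{g_k}\\
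&=\sum_{i,j,k}\Big((\lambda_i+\lambda_j)\phi(\lambda_k)+g_ig_j\,\psi[\lambda_i,\lambda_j]\Big)h_{ijk}^2.
\end{align*}
As $h_{ijk}$ is symmetric, we may replace $(\lambda_i+\lambda_j)\phi(\lambda_k)$ by $\lambda_i\phi(\lambda_j)+\lambda_j\phi(\lambda_i)$. With $a=\lambda_i$ and $b=\lambda_j$, the coefficient of $h_{ijk}^2$ becomes
\[
a\phi(b)+b\phi(a)+\frac{(1+b^2)\phi(a)-(1+a^2)\phi(b)}{a-b}=(1+ab)\,\frac{\phi(a)-\phi(b)}{a-b},
\]
the case $a=b$ following by continuity. This is \eqref{identity}.

\medskip
{\bf Step 2 (three eigenvalues):} We show that for $a,b,c\in[-K,K]$,
\begin{equation}\label{triple}
E(a,b)+E(a,c)+E(b,c)\geq\frac12.
\end{equation}
The sum is unchanged if we permute $a,b,c$ or reverse all their signs. Two of the three numbers have nonnegative product, so we may assume $a\geq b\geq0$. Since $\phi$ is convex on $[0,\infty)$,
\[
E(a,b)\geq\phi[a,b]\geq\phi[a,0]=(1+a^2)^p\geq1.
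\]
If $ac\geq-1$, then also $bc\geq-1$. As $\phi$ is increasing, $E(a,c)$ and $E(b,c)$ are then nonnegative, and \eqref{triple} holds.

If $ac<-1$, then $c<0$ and $Ka>1$. For $s\in\{a,b\}$ we have $1+sc\geq-(K^2-1)$ and
\[
0\leq\phi[s,c]=\frac{\phi(s)+\phi(|c|)}{s+|c|}\leq(1+K^2)^p\leq K^{2p}(1+a^2)^p.
\]
By \eqref{smallK}, $E(s,c)\geq-\frac14(1+a^2)^p$. So the sum in \eqref{triple} is at least $\frac12(1+a^2)^p$, and \eqref{triple} holds again.

\medskip
Finally, symmetrize \eqref{identity} in $i,j,k$ and apply \eqref{triple}. Since $(1+K^2)^3<9$ and $p\geq64$,
\[
LW\geq\frac p3\sum_{i,j,k}h_{ijk}^2\geq\frac{p}{3(1+K^2)^3}|D^3u|^2\geq|D^3u|^2.\qedhere
\]
\end{proof}

The Hessian bound is an immediate consequence.

\begin{prop}\label{preserve}
Let $u$ be a smooth periodic solution on $\R^n\times[0,T)$ with $\|D^2u\|\leq1+2\eta$ at $t=0$. Then $\|D^2u\|\leq K$ on $\R^n\times[0,T)$.
\end{prop}

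\begin{proof}
We have $1+(1+2\eta)^2\leq2e^{2\eta}$ and $2\eta p=1/2$. So at $t=0$, by \eqref{defK},
\[
W\leq\sqrt e\,n\,2^p<2n\,2^p=(1+K^2)^p.
\]
Also, $W\leq(1+K^2)^p$ implies $\|D^2u\|\leq K$. If $\max_xW$ reached $(1+K^2)^p$ at a first time $t_1$, Lemma \ref{key} would give $LW\geq0$ for $0\leq t\leq t_1$. The maximum principle would then give $\max W(\cdot,t_1)\leq\max W(\cdot,0)$, a contradiction.
\end{proof}

For the higher derivatives we first apply Lemma \ref{key} to ancient solutions, following the method of \cite{W}.

\begin{lem}\label{ancient}
Let $u$ be a smooth solution on $\R^n\times(-\infty,0]$ such that $\|D^2u\|\leq K$ and $D^lu$ is bounded for each $l\geq3$. Then $D^3u(0,0)=0$.
\end{lem}

\begin{proof}
Subtracting a linear function, we may assume $Du(0,0)=0$. For $t<0$ consider the $K$-Lipschitz map $F^t(y)=|t|^{-1/2}Du(|t|^{1/2}y,t)$. A change of variables gives $\int d\nu_t=G(F^t)$, where
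\[
G(F)=(4\pi)^{-n/2}\int_{\R^n}e^{-(|y|^2+|F|^2)/4}\sqrt{\det(I_n+DF^TDF)}\;dy.
\]
For $K$-Lipschitz maps the integrand is at most $Ce^{-|y|^2/4}$. So $G$ is bounded on such maps, and dominated convergence applies to all the limits below. If $F$ is affine, then $G(F)=e^{-d^2/4}\leq1$, where $d$ is the distance from its graph to the origin.

By \eqref{mono} with $f=1$, $G(F^t)$ is nonincreasing in $t$. As $t\to0$ we have $Du(0,t)=O(|t|)$, so $F^t$ converges in $C^1_{loc}$ to the linear map $D^2u(0,0)$. Hence $G(F^t)\geq1$ for all $t<0$.

By \eqref{mono} with $f=W$ and Lemma \ref{key},
\[
\int_{-\infty}^0\int|D^3u|^2\,d\nu_t\,dt\leq\sup_{t<0}\int W\,d\nu_t<\infty.
\]
Since $1/|t|$ is not integrable at $-\infty$, there are $t_j\to-\infty$ with $|t_j|\int|D^3u|^2d\nu_{t_j}\to0$. For $F_j=F^{t_j}$ this implies
\[
\int_{\R^n}|D^2F_j|^2e^{-(|y|^2+|F_j|^2)/4}\,dy\to0.
\]
The sequence $F_j(0)$ is bounded, for otherwise $G(F_j)\to0$ along a subsequence. So the $F_j$ are locally uniformly bounded, and $D^2F_j\to0$ in $L^2_{loc}$. By Rellich's theorem there is an affine map $F$ such that, along a subsequence, $F_j\to F$ and $DF_j\to DF$ almost everywhere. Thus $G(F_j)\to G(F)\leq1$.

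By monotonicity, $G(F^t)=1$ for all $t<0$, and \eqref{mono} with $f=1$ gives $X^\perp=2tH$. Letting $t\to0$, we see that $X$ is tangent to the graph at time $0$. In other words, $u_i=\sum_kx_ku_{ik}$ at $t=0$. One differentiation gives $\sum_kx_ku_{ijk}=0$, and a second one at $x=0$ gives $D^3u(0,0)=0$.
\end{proof}

\begin{prop}\label{decay}
There are constants $C_l$, $l\geq3$, such that every smooth periodic solution on $\R^n\times[0,T]$ with $\|D^2u\|\leq K$ satisfies $|D^lu|^2\leq C_l/t^{l-2}$ for $0<t\leq T$. They depend only on $l$ and $n$.
\end{prop}

\begin{proof}
Suppose this fails for $l=3$. Then there are such solutions $u^k$ for which $N_k=\max\, t|D^3u^k|^2$ tends to infinity. By periodicity the maximum is attained, say at $(x_k,t_k)$. Put $m_k=|D^3u^k(x_k,t_k)|$ and
\[
v^k(x,t)=m_k^2\,u^k\Big(x_k+\frac{x}{m_k},\,t_k+\frac{t}{m_k^2}\Big)-\ell_k(x),
\]
with $\ell_k$ the affine function that makes $v^k$ and $Dv^k$ vanish at $(0,0)$. Then $v^k$ is a solution on $\R^n\times[-N_k/2,0]$, and there
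\[
\|D^2v^k\|\leq K,\qquad|D^3v^k|^2\leq2,\qquad|D^3v^k(0,0)|=1.
\]
Proposition \ref{standard}(b) bounds each $D^lv^k$, $l\geq3$, on $\R^n\times[1-N_k/2,0]$, uniformly in $k$. The equation then bounds the time derivatives and the mixed derivatives. So a subsequence converges smoothly on compact subsets of $\R^n\times(-\infty,0]$. The limit $v$ satisfies the hypotheses of Lemma \ref{ancient} and has $|D^3v(0,0)|=1$, a contradiction.

For $l>3$, fix $t$ and apply Proposition \ref{standard}(b) to the solution
\[
(x,s)\mapsto r^{-2}u(rx,t+r^2s),\qquad r^2=t/2,\quad-1\leq s\leq0,
\]
whose third derivative is bounded by $\sqrt{C_3}$.
\end{proof}

\section{Proof of Theorem \ref{entire}}

\begin{proof}[Proof of Theorem \ref{entire}]
{\bf Step 1 (existence and estimates):} Adding an affine function of $x$ affects neither the equation nor the conclusions, so we may assume $u_0(0)=0$ and $Du_0(0)=0$. Take $u_0^k$ from Lemma \ref{approx}. By Proposition \ref{standard}(a) there is a smooth periodic solution $u^k$ with initial value $u_0^k$ on a maximal interval $[0,T_k)$. Propositions \ref{preserve} and \ref{decay} give
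\begin{equation}\label{est1}
\|D^2u^k\|\leq K,\qquad|D^lu^k|^2\leq C_l/t^{l-2}\quad(l\geq3).
\end{equation}
By \eqref{PMA}, $|\p_tu^k|\leq n\pi/2$. By \eqref{first} and \eqref{est1}, $|\p_tDu^k|\leq Ct^{-1/2}$. Integrating in time, as in \cite[\S3]{CCY}, we obtain for $s,t\in[0,T_k)$
\begin{equation}\label{est2}
\begin{split}
|u^k(x,t)-u^k(x,s)|&\leq\frac{n\pi}2|t-s|,\\
|Du^k(x,t)-Du^k(x,s)|&\leq C|t-s|^{1/2}.
\end{split}
\end{equation}
If $T_k$ were finite, $u^k(\cdot,t)$ would converge smoothly as $t\to T_k$, and Proposition \ref{standard}(a) would extend the solution. Hence $T_k=\infty$.

By \eqref{est1}, \eqref{est2}, the equation and the Arzel\`a--Ascoli theorem, a subsequence of $(u^k,Du^k)$ converges locally uniformly on $\R^n\times[0,\infty)$, and smoothly on compact subsets of $\R^n\times(0,\infty)$. The limit $u$ solves \eqref{PMA} and inherits \eqref{est1} and \eqref{est2}. In view of \eqref{smallK}, this proves (i), (ii) and (iii).

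\medskip
{\bf Step 2 (uniqueness):} This is contained in \cite{CP}, but for classical solutions there is a direct argument. Let $u$ and $v$ be any two solutions in the stated class, with no growth assumption. The right side of the equation is bounded by $n\pi/2$, so $|u-v|\leq n\pi t$. Fix $\e,T>0$ and suppose that
\[
u-v-\e\big(|x|^2+(2n+1)t\big)
\]
is positive somewhere on $\R^n\times[0,T]$. It then attains its maximum over this set at a point with $t>0$, where
\[
u_t-v_t\geq(2n+1)\e\qquad\text{and}\qquad D^2u\leq D^2v+2\e I_n.
\]
By the second inequality, the ordered eigenvalues satisfy $\lambda_i(D^2u)\leq\lambda_i(D^2v)+2\e$. Since $\arctan$ is increasing and $1$-Lipschitz, we get $u_t-v_t\leq2n\e$, which contradicts the first inequality. Letting $\e\to0$ gives $u\leq v$, and by symmetry $u=v$.
\end{proof}

\end{document}
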